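\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof that Local Swap Schelling Games\\ Converge on 8-Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Swap Schelling Games model residential segregation by agents who trade locations whenever both gain a larger fraction of neighbors of their own type. Bil\`o, Bil\`o, Lenzner and Molitor showed that, for two types on a grid with eight neighbors, such trades can go on forever, but must stop if only adjacent agents may trade. Their convergence proof is a long case analysis of the swaps that follow a loss of potential.

We give a short, self-contained proof for grids of all dimensions. If the edges along the rim of the grid count $3/2$ times as much as the others, then no swap loses potential, and only a few ties remain to be broken. The argument also gives convergence within linearly many swaps, unless the shorter side of the grid is exactly three. Finally, a graph with twelve vertices shows that locality alone does not guarantee convergence.
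\end{abstract}

\section{Introduction}
Many cities are divided into areas that are each dominated by one group of residents. Schelling~\cite{Sch71} showed that a mild preference for similar neighbors is enough to produce this pattern. In the game-theoretic versions of his model, residents choose their locations strategically, and one of the first questions is whether they ever stop moving.

Bil\`o, Bil\`o, Lenzner and Molitor~\cite{BBLM} studied how the answer depends on the underlying graph and on how far agents may move. Their central result on dynamics, which also has by far the longest proof in their paper, is that swaps between adjacent agents of two types always come to an end on $8$-grids~\cite[Theorem~2.8]{BBLM}. For unrestricted swaps this is false~\cite[Theorem~2.9]{BBLM}. The purpose of this paper is to give a simple proof of the convergence theorem.

\subsection{Model, Definitions and Notation}
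In a \emph{local Swap Schelling Game with two types (local $2$-SSG)}, each of the $n\ge2$ vertices of a connected graph holds one agent, who is orange or blue. We describe a strategy profile by the resulting coloring. We write $\delta_v$ for the degree of $v$. The \emph{utility} of the agent on $v$ is the number of neighbors of her own color divided by $\delta_v$.

A \emph{local swap} exchanges the agents on two adjacent vertices. It is \emph{profitable} if both utilities strictly increase, which requires the two colors to differ. The game has the \emph{finite improvement property (FIP)}~\cite{MS96} if there is no infinite sequence of profitable local swaps. As there are finitely many colorings, this holds if and only if there is no \emph{improving response cycle (IRC)}, that is, no nonempty sequence of such swaps that restores its initial coloring.

The $\ell\times h$ \emph{$8$-grid}, where we always take $\ell\le h$, has the vertices $(i,j)$ with row $1\le i\le\ell$ and column $1\le j\le h$. Two distinct vertices are adjacent if they differ by at most $1$ in each coordinate. For $\ell\ge3$ it consists of \emph{corners} (degree $3$), \emph{border vertices} (degree $5$) and \emph{inner vertices} (degree $8$). Corners and border vertices are called \emph{outer}. The horizontal and vertical edges between outer vertices form a cycle, the \emph{frame}. The two neighbors of an outer vertex along this cycle are its \emph{frame neighbors}. A corner and its two frame neighbors form a \emph{corner triangle}.

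An edge or triangle is \emph{monochromatic} if its vertices all have the same color. Let $\Phi$, $F$ and $T$ be the numbers of monochromatic edges, frame edges and corner triangles, respectively. Our main potential is
\[
W=2\Phi+F .
\]
For any function $Q$ of the coloring, $\Delta Q$ denotes its change under the swap being considered.

\subsection{Related Work}
Chauhan et al.~\cite{CLM18} introduced Schelling games with strategic swaps. They and Echzell et al.~\cite{E19} used the potential $\Phi$ to prove convergence on regular graphs. The utilities considered here are those of Agarwal et al.~\cite{A20}.

The closest work is~\cite{BBLM}, which introduced the local game. On $8$-grids, a profitable local swap can decrease $\Phi$. The proof in~\cite{BBLM} pairs $\Phi$ with the number of agents of utility zero. It then argues, through nested cases illustrated by 26 colorings, that every loss is made up before it can recur at the same place. We know of no other approach to the theorem. We take two ingredients from that paper: the count in our Lemma~\ref{lem:count}, which corresponds to its Lemmas~2.2 and~2.7 and is proved again below, and the idea of breaking ties lexicographically.

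Aziz et al.~\cite{ALSV} showed that swaps between neighbors can cycle when agents have individual binary preferences instead of types.

\subsection{Our Contribution}
We prove that every local $2$-SSG on an $8$-grid has the FIP (Theorem~\ref{thm:main}), without relying on any earlier result. The main observation is that a swap which decreases $\Phi$ does so by $1$ and creates two monochromatic frame edges. Hence it does not decrease $W$, and there are no losses to make up for later. The ties are broken by one further count for $\ell\ge4$, and by a count together with a look at the leftmost changing column for $\ell=3$.

As a by-product, $O(n)$ swaps suffice for convergence if $\ell\ne3$ (Corollary~\ref{cor:linear}). We also show that the FIP can fail for local swaps on general graphs (Theorem~\ref{thm:irc}), which answers a question from the conclusion of~\cite{BBLM}.

\section{Equilibrium Existence and Dynamics}
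Whenever we consider a swap, we call its vertices $u$ and $v$, with $\delta_u\le\delta_v$, and we name the colors so that $u$ is orange and $v$ is blue before the swap. The names may thus differ from one swap to the next. Unless stated otherwise, colors refer to the moment before the swap. Let $o_u$ be the number of orange neighbors of $u$, and let $b_v$ be the number of blue neighbors of $v$.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\toprule
$(\delta_u,\delta_v)$ & $o_u$ & $b_v\le$ & $\Delta\Phi\ge$ & & $\Delta F\ge$ & $\Delta W\ge$\\
\midrule
equal & any & $\delta_u-2-o_u$ & $2$ & & $-2$ & $2$\\
\midrule
$(3,5)$ & $0$ & $3$ & $0$ & & $0$ & $\mathbf 0$\\
        & $1$ & $1$ & $2$ & & $-2$ & $2$\\
\midrule
$(3,8)$ & $0$ & $5$ & $-1$ & & $2$ & $\mathbf 0$\\
        & $1$ & $2$ & $3$ & & $-2$ & $4$\\
\midrule
$(5,8)$ & $0$ & $6$ & $-1$ & & $2$ & $\mathbf 0$\\
        & $1$ & $4$ & $1$ & & $0$ & $2$\\
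        & $2$ & $3$ & $1$ & & $-2$ & $\mathbf 0$\\
        & $3$ & $1$ & $3$ & & $-2$ & $4$\\
\bottomrule
\end{tabular}
\caption{The profitable local swaps on an $8$-grid. The last two columns assume $\ell\ge3$.}
\label{tab}
\end{table}

\begin{lemma}\label{lem:count}
Every profitable local swap on an $8$-grid belongs to a row of Table~\ref{tab} and satisfies the bounds in that row.
\end{lemma}

\begin{proof}
After the swap, $u$ has $\delta_u-1-o_u$ neighbors of its own color and $v$ has $\delta_v-1-b_v$. Since the blue agent improves, we get
\[
\frac{b_v}{\delta_v}<\frac{\delta_u-1-o_u}{\delta_u}
\qquad\text{and}\qquad
\Delta\Phi=\delta_u+\delta_v-2-2(o_u+b_v).
\]
The inequality forces $o_u\le\delta_u-2$, so no vertex of degree $1$ takes part. Thus the degrees are equal or lie in $\{3,5,8\}$, and substituting them gives the columns for $b_v$ and $\Delta\Phi$.

Now let $\ell\ge3$. We always have $\Delta F\ge-2$. This is clear if at most one of $u,v$ is outer. Otherwise they are either frame neighbors of each other, and the edge $uv$ stays bichromatic, or the two frame neighbors of a corner, and exactly one of the two frame edges at this corner is monochromatic both before and after. In either case only two other frame edges are affected.

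If $u$ is outer and $v$ is inner, then $\Delta F\ge2-2o_u$. If $(\delta_u,\delta_v)=(3,5)$ and $o_u=0$, then one of the two affected frame edges, the one at $u$, becomes monochromatic, so $\Delta F\ge0$. This gives the column for $\Delta F$, and $\Delta W=2\Delta\Phi+\Delta F$ gives the last one.
\end{proof}

So $W$ never decreases. We call a profitable local swap \emph{critical} if $\Delta W=\Delta T=0$.

\begin{lemma}\label{lem:kinds}
Let $\ell\ge3$. A profitable local swap with $\Delta W=0$ has $\Delta T\ge0$. Every critical swap is of one of the following kinds.
\begin{itemize}
\item[(A)] $u$ is a border vertex in no corner triangle, $v$ is inner, and all neighbors of $u$ are blue.
\item[(B)] $u$ is a border vertex, $v$ is inner, the orange neighbors of $u$ are exactly its two frame neighbors, and $b_v=3$.
\item[(C)] Up to reflecting and transposing the grid, $u=(1,1)$ and $v=(1,2)$, all neighbors of $u$ are blue, and $(2,3)$ is orange.
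\end{itemize}
\end{lemma}

\begin{proof}
If $\Delta W=0$, the swap belongs to one of the four rows with a bold entry and attains all bounds in that row. In the row with $o_u=2$, the equality $\Delta F=-2$ gives (B). In the row for $(3,5)$, take $u=(1,1)$ and $v=(1,2)$. Then $\Delta F=0$ means that $(1,3)$ is blue. So are $(2,1)$ and $(2,2)$, and hence $b_v=3$ gives (C). In the other two rows, $v$ is inner and all neighbors of $u$ are blue.

In all four rows, any corner triangle containing the orange vertex $u$ also contains a blue vertex. A corner triangle containing the blue vertex $v$ but not $u$ can only be $\{(1,2),(1,3),(2,3)\}$ in (C), and it contains an orange vertex. Thus no monochromatic corner triangle is touched, and $\Delta T\ge0$.

Finally, if $v$ is inner and all neighbors of $u$ are blue, then any corner triangle containing $u$ becomes monochromatic. For a critical swap there is therefore no such triangle, which gives (A).
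\end{proof}

Next, let $\ell\ge4$. An inner vertex adjacent to a corner has five outer neighbors: a corner triangle and two single vertices. We treat the triangle as one neighbor, colored by the majority of its three vertices. Any other inner vertex next to the frame has three outer neighbors, which are consecutive on the frame. So every inner vertex next to the frame has three outer neighbors in this sense, which we call its \emph{contacts}. Let $X$ be the number of pairs consisting of an inner vertex and one of its contacts of the same color.

\begin{lemma}\label{lem:wide}
Let $\ell\ge4$. Swaps of kind (A) have $\Delta X\ge0$ and $\Delta F=2$. Swaps of kinds (B) and (C) have $\Delta X\ge1$.
\end{lemma}

\begin{proof}
In (C), the corner triangle keeps its blue majority. The only other contact that changes is $(1,2)$, as a contact of the orange vertex $(2,3)$. Hence $\Delta X=1$.

In (A) and (B), the contacts that change are exactly those that equal or contain $u$, and they turn from orange to blue. Indeed, $u$ lies in a corner triangle only in (B), and then the other two vertices of the triangle have different colors. All inner neighbors of $u$ are blue, so each of them other than $v$ contributes $+1$ to $\Delta X$. There are two of these in (A) and at least one in (B). At $v$, the contact that equals or contains $u$ differs in color from $v$ both before and after the swap. Each of the other two contacts of $v$ contributes $+1$ if it is orange and $-1$ if it is blue. In (A) this gives $\Delta X\ge0$, and $\Delta F=2$ is immediate.

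In (B) it remains to see that one of these two contacts is orange. This holds if a frame neighbor of $u$ is itself a contact of $v$. Otherwise, up to symmetry, $v=(2,2)$ and $u=(1,3)$. If both the corner triangle and $(3,1)$ were blue, then together with $(2,3)$ they would give $b_v\ge4$, contradicting $b_v=3$.
\end{proof}

With three rows, each inner vertex touches two opposite sides of the frame, and we use a different count.

\begin{lemma}\label{lem:three}
For $\ell=3$, there is no IRC consisting of critical swaps.
\end{lemma}

\begin{proof}
Give weight $2$ to each edge between inner vertices, and call it \emph{good} if it is bichromatic. Give weight $1$ to each edge between a corner and an inner vertex, and call it \emph{good} if it is monochromatic. Let $Y$ be the total weight of the good edges. Note that every inner vertex has weight $2$ towards each of the two adjacent columns.

A swap of kind (C) has $\Delta Y=1$. A swap of kind (A) or (B) switches the status of exactly the weighted edges at $v$, whose total weight is $4$. We claim that edges of total weight at least $2$ become good, so that $\Delta Y\ge0$. If $u$ has inner neighbors other than $v$, then one of them is adjacent to $v$. It is blue, so its edge to $v$ becomes good. Otherwise $u$ lies between two corners. Then the swap is of kind (B), both corners are orange, and their edges to $v$ become good.

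Now consider an IRC of critical swaps. All of them have $\Delta Y=0$, so none is of kind (C). Call a vertex \emph{fixed} if its color never changes during the cycle. Any other vertex must change in both directions. The corners are fixed. So are $(2,1)$ and $(2,h)$, since a swap of kind (B) can only change them away from the color of the adjacent corners.

Let $j$ be the leftmost column containing a vertex that is not fixed, so $1<j<h$. Whenever $(1,j)$ or $(3,j)$ changes, it takes the color of the fixed vertex $(2,j-1)$. Hence these two are fixed as well, and $v=(2,j)$ is not. Every swap partner of $v$ thus lies in column $j+1$, and $j+1<h$. As shown above, each swap of $v$ then makes its edge to $(2,j+1)$ good. Since $\Delta Y=0$, none of its weighted edges to column $j-1$ ever becomes good. But that column is fixed, so each of these edges becomes good in one of any two consecutive swaps of $v$. This is a contradiction.
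\end{proof}

\begin{theorem}[Bil\`o, Bil\`o, Lenzner and Molitor~\cite{BBLM}]\label{thm:main}
On every $8$-grid, and for any numbers of orange and blue agents, the local $2$-SSG has the FIP.
\end{theorem}

\begin{proof}
For $\ell\ge4$, Lemmas~\ref{lem:count}--\ref{lem:wide} show that every profitable local swap increases $(W,T,X,F)$ lexicographically.

For $\ell=3$, Lemmas~\ref{lem:count} and~\ref{lem:kinds} show that $(W,T)$ never decreases lexicographically. An IRC would therefore consist of critical swaps, which Lemma~\ref{lem:three} excludes.

For $\ell\le2$, there is no vertex of degree $8$. By Lemma~\ref{lem:count}, every profitable local swap increases $\Phi$, except possibly when $(\delta_u,\delta_v)=(3,5)$ and $o_u=0$. Such a swap does not decrease $\Phi$, makes the end column containing $u$ monochromatic, and does not touch the other end column. So $(\Phi,C)$ increases lexicographically, where $C$ is the number of monochromatic end columns.
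\end{proof}

In particular, profitable local swaps lead from any profile to a \emph{local swap equilibrium}, a profile that admits no such swap. The proof also bounds how long this takes.

\begin{corollary}\label{cor:linear}
If $\ell\ne3$, then every sequence of profitable local swaps has length $O(n)$.
\end{corollary}

\begin{proof}
The entries of the vectors $(W,T,X,F)$ and $(\Phi,C)$ are nonnegative integers of size $O(n)$. There is an absolute constant $K$ such that a swap changes each entry by less than $K$. Hence $K^3W+K^2T+KX+F$ for $\ell\ge4$, and $K\Phi+C$ for $\ell\le2$, grows by at least $1$ with each swap.
\end{proof}

Any proof of Theorem~\ref{thm:main} has to use some property of the grid, as the following construction shows. It imitates a ring oscillator made of three inverters.

\begin{theorem}\label{thm:irc}
There is a local $2$-SSG on a connected graph with $12$ vertices that does not have the FIP.
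\end{theorem}

\begin{proof}
Take three groups, indexed by $g\in\mathbb Z_3$. Group $g$ consists of two disjoint edges $u_gv_g$ and $u'_gv'_g$. Join both $v_g$ and $v'_g$ to all four vertices of group $g+1$. Then $u_g,u'_g$ have degree $3$ and $v_g,v'_g$ have degree $7$. Consider any coloring in which, for every $g$, the vertices $v_g,v'_g$ have one color, the \emph{color of the group}, and $u_g,u'_g$ have the other.

Since $3$ is odd, some group $g$ has the same color as group $g-1$, say blue. The swap along $u_gv_g$ raises the orange agent's utility from $0$ to $2/7$, and the blue agent's utility from $4/7$ to $2/3$. Afterwards the same holds for $u'_gv'_g$. These two swaps produce another coloring of the same form, so the process continues forever.
\end{proof}

\section{Conclusion and Open Problems}
Giving extra weight to the frame removes all losses of potential from the local dynamics on $8$-grids, and the theorem then reduces to three kinds of ties. Like Theorem~2.8 of~\cite{BBLM}, our result concerns two types, and it would be interesting to know whether similar weights work for more. For $\ell=3$ we have proved convergence but no polynomial bound on its duration. Finally, Theorem~\ref{thm:irc} does not settle the other question of~\cite{BBLM}, whether local swap equilibria exist on all graphs.

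\end{document}
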